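\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{Universal Computability as Termination in a Single Extension}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Equational logic and rewriting}
\keywords{Higher-order term rewriting, constrained rewriting, computability, dependency pairs}

\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\g}{\sy{g}}
\newcommand{\p}{\sy{p}}
\newcommand{\test}{\sy{test}}
\newcommand{\obs}{\sy{obs}}
\newcommand{\probe}{\operatorname{probe}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\SDP}{\operatorname{SDP}}
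\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\era}{\operatorname{er}}
\newcommand{\abs}{\operatorname{ab}}
\newcommand{\parent}{\operatorname{par}}
\newcommand{\acc}{\trianglerighteq_{\mathrm{acc}}}
\newcommand{\bx}[2]{\langle #1, #2 \rangle}

\begin{document}

\maketitle

\begin{abstract}
  A higher-order constrained rewrite system is universally computable
  if it is computable in each of its hierarchical extensions.
  The known criterion for this open-world termination property is only sufficient,
  quantifies over all extensions, and requires accessible function passing (AFP).
  We construct one explicit extension, indexed by the countable ordinals,
  and prove that universal computability is \emph{equivalent} to the termination of certain calls in it.
  This holds for all left-linear constructor systems, AFP or not, and for all left-linear AFP systems.
  It yields a reduction pair processor for universal computability under full rewriting.
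  We also show that for arbitrary systems no single extension suffices,
  and that no effective extension suffices even for finite first-order systems,
  where universal computability is $\Pi^1_2$-complete.
\end{abstract}

\section{Introduction}\label{sec:intro}
Logically constrained simply-typed term rewriting systems (LCSTRSs) \cite{GK24}
combine higher-order functions with the built-in data types of constrained rewriting \cite{KN13},
which makes them a convenient model of functional programs.
For their termination analysis, Guo, Hagens, Kop and Vale \cite{GHKV24}
adapted dependency pairs \cite{AG00} in the static form of \cite{KS07,FK19}.

The same authors introduced a notion of termination for libraries.
A system is \emph{universally computable} if its terms are computable, in the sense of Tait,
whatever client code is added on top of it.
\emph{Public computability} is the variant in which some symbols are hidden from the client.
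Their main theorem says that an accessible function passing (AFP) system is publicly computable
if no public extension admits an infinite computable public chain of static dependency pairs.

This theorem leaves three gaps.
Its converse is false (\cref{ex:static}).
It says nothing about systems that are not AFP, although such systems can be universally computable (\cref{ex:lam}).
Finally, its hypothesis ranges over all extensions,
so techniques that need to know all the rewrite rules, notably reduction pairs, are left out in \cite{GHKV24}.
Fuhs, Guo and Kop \cite{FGK25} have since made reduction pairs available
for innermost and call-by-value evaluation, by means of usable rules.
Our concern is full rewriting.

Ideally, there would be one \emph{generic} client such that a library is universally computable
exactly when it terminates together with that client.
We construct such a client for left-linear systems that are constructor systems or AFP.
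It does three things: it returns data that the library can match,
it calls the functions that the library hands over, and it inspects the results.
Ordinals ensure that the data it returns are well-founded.
We then show that the ideal statement is false for arbitrary systems,
and that the ordinals cannot be replaced by anything effective.

The closest first-order precedent is $\mathcal{C}_{\mathcal{E}}$-termination \cite{Gra94,Ohl94},
where a binary choice operator stands in for an unknown finitely branching system.
Urbain \cite{Urb04} combined it with dependency pairs for hierarchies of modules,
and Ohlebusch \cite{Ohl94} observed that finite branching matters when constructors are shared.
Opaque values that call whatever they are given are used for safety properties
in higher-order symbolic execution \cite{TV12}.
The stratification of computability by ordinals is standard \cite{BJO02,Bla18}.

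\subparagraph*{Contributions.}
After the preliminaries in \cref{sec:prelim}, the paper proceeds as follows.
\begin{itemize}
\item In \cref{sec:generic} we define the \emph{generic extension} and prove that it characterizes
  universal computability for left-linear systems that are constructor systems or AFP (\cref{thm:main}).
  The theory, the order of the types and the sort ordering are unrestricted.
  For all other systems we obtain a sufficient condition.
  With hidden symbols the condition is also sufficient, and we prove it necessary
  under further assumptions (\cref{cor:public}).
\item In \cref{sec:dp} we replace the quantification over extensions in the chain criterion of \cite{GHKV24}
  by a single extension, for left-linear systems, and derive a \emph{reduction pair processor}.
  It interprets terms by ordinals. Its counterpart over $\N$ is unsound.
\item In \cref{sec:limits} we prove that neither hypothesis of the characterization can be dropped,
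  whichever extension is used.
  We also prove that universal computability is $\Pi^1_2$-complete,
  and determine the least bound on the ordinals that works for all finite systems.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
We follow the definitions of \cite{GHKV24}.
We present computability by stages, since our proofs depend on them.

\subsection{Rewriting with Logical Constraints}

\subparagraph*{Terms and Rules.}
Types $T, U$ are built from sorts $A, B$ by $\to$.
Terms are built from typed function symbols and variables by well-typed application,
so each term has the form $a\ s_1 \cdots s_n$ for a symbol or variable $a$.
It is \emph{neutral} if $a$ is a variable.
Its \emph{proper subterms}, written with $\vartriangleright$, are the $s_i$ and their proper subterms.
A \emph{pattern} is a term in which no variable is applied to an argument.

Some sorts and symbols belong to a theory, and the theory symbols of base type are the \emph{values}.
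A rule $\ell \to r\ [\varphi]$ consists of a pattern $\ell = f\ \ell_1 \cdots \ell_m$
that contains a non-theory symbol, a term $r$ of the same type, and a constraint $\varphi$.
It \emph{defines} $f$.
Its \emph{logical variables}, those in $\Var(\varphi) \cup (\Var(r) \setminus \Var(\ell))$, have theory sorts.

For an LCSTRS $\R$, let $\hat\R$ be the set of unconstrained rules that consists of
\begin{itemize}
\item the instances of the rules of $\R$ in which the logical variables are replaced by values
  that satisfy the constraint, and
\item the calculations $f\ v_1 \cdots v_n \to v$, where $n > 0$ and the theory symbol $f$
  maps the values $v_1, \ldots, v_n$ to the value $v$.
\end{itemize}
The rewrite relation $\to_\R$ is the closure of $\hat\R$ under substitutions and contexts,
including contexts of the form $\square\ t$.
A \emph{reduct} is the result of zero or more steps.
The relation ${\to_\R} \cup {\vartriangleright}$ is well-founded on terminating terms,
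and $\hgt(s)$ denotes the ordinal rank of $s$ in it.

A \emph{constructor} is a symbol that heads no left-hand side of $\hat\R$.
We call $\R$ a \emph{constructor system} if all symbols in proper subterms of these left-hand sides are constructors.
We call $\R$ \emph{left-linear} if none of these left-hand sides repeats a variable.
In particular, a left-linear system may repeat logical variables.

\subsection{Computability in Stages}

\subparagraph*{Accessibility.}
A \emph{sort ordering} is a quasi-ordering $\succsim$ on sorts whose strict part $\succ$ is well-founded.
For $T = T_1 \to \cdots \to T_n \to B$, we write $A \succsim_+ T$ if $A \succsim B$ and $A \succ_- T_i$ for all $i$,
and $A \succ_- T$ if $A \succ B$ and $A \succsim_+ T_i$ for all $i$.
In both cases, $A \succsim A'$ for every sort $A'$ in $T$.
For a symbol $f$ of this type $T$, let $\Acc(f) = \{\, i \mid B \succsim_+ T_i \,\}$.
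We write $s \acc t$ if $s = t$, or if $s = f\ s_1 \cdots s_m$ and $s_i \acc t$ for some $i \in \Acc(f)$.
A system is \emph{AFP} for its sort ordering if, in each rule $f\ \ell_1 \cdots \ell_m \to r\ [\varphi]$,
each non-logical variable $x$ of $r$ satisfies $\ell_i \acc x$ for some $i$.

\subparagraph*{Computability.}
Let $\Lambda$ be the least cardinal greater than the number of terms.
A \emph{label} is either $\top$ or a pair $(A, \alpha)$ of a sort and an ordinal $\alpha < \Lambda$.
We put $(B, \beta) < (A, \alpha)$ if $A \succ B$, or if $A$ and $B$ are equivalent and $\beta < \alpha$.
The label $\top$ is above all the others.
By recursion along this well-founded order, we define:
\begin{itemize}
\item $\C_\lambda(B)$ is the union of the sets $E_{(B,\beta)}$ with $(B,\beta) < \lambda$
  and the set of terminating neutral terms of sort $B$.
\item $\C_\lambda(T \to U)$ is the set of terms $s$ such that $s\ t \in \C_\lambda(U)$ for all $t \in \C_\lambda(T)$.
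\item For $\mu = (B,\beta)$, the set $E_\mu$ contains the terminating terms $s : B$ such that,
  for each reduct $f\ s_1 \cdots s_n$ of $s$ and each $i \in \Acc(f)$ with $s_i : T_i$, we have $s_i \in \C_\mu(T_i)$.
\end{itemize}
A term of type $T$ is \emph{computable} if it belongs to $\C_\top(T)$.

In \cite{FK19,GHKV24}, computability is specified by a fixed-point equation.
That equation may have several solutions when a sort occurs non-strictly positively.
The definition above is its usual inductive solution (see \cref{app:basic}), which we use throughout.

A label $(A,\alpha)$ is \emph{positive} for $T$ if $A \succsim_+ T$, and \emph{negative} for $T$ if $A \succ_- T$.
The label $\top$ is both positive and negative for every type.
Thus a label is positive for $T \to U$ exactly if it is negative for $T$ and positive for $U$, and dually.
A \emph{head reduct} of $f\ s_1 \cdots s_n$ is a term $r\sigma\ s'_{j+1} \cdots s'_n$,
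where each $s_i'$ is a reduct of $s_i$ and $f\ s'_1 \cdots s'_j = \ell\sigma$ for a rule $\ell \to r$ of $\hat\R$.

\begin{lemma}\label{lem:basic}
  The following hold for all labels $\lambda$, types $T$ and sorts $B$.
  \begin{bracketenumerate}
  \item $\C_\lambda(T)$ consists of terminating terms, is closed under reduction,
    and contains all terminating neutral terms of type $T$.
  \item $\C_\lambda(B) \subseteq \C_\top(B)$.
    If $\lambda$ is positive for $T$, then $\C_\lambda(T) \subseteq \C_\top(T)$.
    If $\lambda$ is negative for $T$, then $\C_\lambda(T) \supseteq \C_\top(T)$.
  \item A term of base type is computable if and only if it terminates and,
    in each of its reducts $f\ s_1 \cdots s_n$, the $s_i$ with $i \in \Acc(f)$ are computable.
  \item A term $f\ s_1 \cdots s_n$ of base type is computable if all $s_i$ terminate,
    those with $i \in \Acc(f)$ are computable, and all head reducts are computable.
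    In particular, every symbol that no rule defines is computable.
  \end{bracketenumerate}
\end{lemma}

\subsection{Universal Computability and Static Dependency Pairs}
An \emph{extension} $\R_1$ of $\R_0$ may add sorts, symbols and rules.
It leaves the theory of $\R_0$, including its values, unchanged, and it defines no symbol of $\R_0$.
It comes with a sort ordering that agrees with that of $\R_0$ on the sorts of $\R_0$.
A term of $\R_0$ is \emph{universally computable} if it is computable in $\R_0 \cup \R_1$ for every extension $\R_1$.
The system $\R_0$ is universally computable if all its terms are, or equivalently, if all its symbols are.
Given a set of \emph{hidden} symbols, a term or an extension is \emph{public} if it does not mention them.
The system $\R_0$ is \emph{publicly computable} if its public terms are computable in every public extension.

Consider a rule $\ell \to r\ [\varphi]$, with both sides applied to fresh variables until they have a base type.
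Each subterm $f\ t_1 \cdots t_q$ of $r$ with $f$ defined, including $r$ itself, yields a \emph{static dependency pair} (SDP)
$\ell^\sharp \Rightarrow f^\sharp\ t_1 \cdots t_q\ y_{q+1} \cdots y_n\ [\varphi \mid L]$.
Here $\sharp$ marks the head symbol, the $y_i$ are fresh variables that complete the application,
and $L$ is the set of logical variables.
A substitution \emph{respects} the SDP if it maps $L$ to ground theory terms and satisfies $\varphi$.
A \emph{$(\Pp,\R)$-chain} is a sequence of SDPs $s_i^\sharp \Rightarrow t_i^\sharp\ [\varphi_i \mid L_i]$ from $\Pp$,
with respecting substitutions $\sigma_i$, such that $t_i^\sharp\sigma_i \to_\R^* s_{i+1}^\sharp\sigma_{i+1}$.
It is \emph{computable} if $u\sigma_i$ is computable whenever $t_i \vartriangleright u$.
It is \emph{public} if the head of $s_0$ is not hidden.
The main theorem of \cite{GHKV24} is derived from the following fact.

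\begin{proposition}[{\cite[Appendix~A.3 of the full version]{GHKV24}}]\label{prop:chain}
  Let $\R_0$ be AFP and let $\R_1$ be an extension.
  If a defined symbol $f$ of $\R_0$ is not computable in $\R_0 \cup \R_1$,
  then there is an infinite computable $(\SDP(\R_0), \R_0 \cup \R_1)$-chain that starts with $f^\sharp$.
\end{proposition}

\section{The Generic Extension}\label{sec:generic}
We fix a system $\R_0$ with a sort ordering.
If $\R_0$ is left-linear, it can learn about the shape of a client's term only by matching it against part of a left-hand side.
We first collect those parts.

\begin{definition}
  For each type $T$, let $\sy{c}^T : T$ be a fresh constructor.
  An \emph{answer pattern} is obtained from a rule $\ell \to r$ of $\hat\R_0$
  by taking a non-variable proper subterm of $\ell$
  and replacing each variable $x : T$ that does not occur in $r$ by $\sy{c}^T$.
\end{definition}

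The generic extension has two families of symbols.
The symbols $\g_\alpha$ stand for arbitrary computable terms.
The symbols $\p_\alpha$ stand for terms that are merely terminating, such as inaccessible arguments of computable terms.
Applying or observing a $\p_\alpha$ therefore starts a loop.

\begin{definition}\label{def:generic}
  Let $\gamma > 0$ be an ordinal.
  The \emph{generic extension} $\G_\gamma$ of $\R_0$ has a new sort $\obs$, strictly below all the sorts of $\R_0$.
  For all types $T$ and sorts $B$ of $\R_0$ and all $\alpha < \gamma$, it has the symbols
  \[ \g^T_\alpha : T, \qquad \sy{c}^T : T, \qquad \sy{stop}^T : \obs \to T, \qquad \test_B : B \to \obs. \]
  For $s : T_1 \to \cdots \to T_n \to B$, we write
  $\probe_\alpha(s) = \test_B\ (s\ \g^{T_1}_\alpha \cdots \g^{T_n}_\alpha)$.
  The rules are
  \begin{align*}
    \g^T_\alpha &\to u\tau && \text{(answer)} \\
    \g^{T \to U}_\alpha\ x &\to \g^U_\alpha && \text{(drop)} \\
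    \g^{T \to U}_\alpha\ x &\to \sy{stop}^U\ \probe_\alpha(x) && \text{(call)} \\
    \test_B\ (f\ x_1 \cdots x_n) &\to \probe_\alpha(x_i) && \text{(inspect)}
  \end{align*}
  In (inspect), $f$ is any symbol of $\R_0$ with result sort $B$, and $i \in \Acc(f)$.
  In (answer), $u$ is any answer pattern of type $T$.
  The substitution $\tau$ maps each variable $x$ with $u \acc x$ to some $\g_\beta$ with $\beta < \alpha$,
  and each other variable of $u$ to some $\p_\beta$ with $\beta < \gamma$.

  If $\R_0$ is not AFP, there are also the symbols $\p^T_\alpha : T$, $\sy{loop} : \obs \to \obs$ and
  $\sy{bad}^B : (\obs \to \obs) \to B$, with the rules
  \begin{gather*}
    \p^T_\alpha \to u\tau \qquad\quad
    \p^{T \to U}_\alpha\ x \to \p^{T \to U}_\alpha\ x \qquad\quad
    \test_B\ \p^B_\alpha \to \test_B\ \p^B_\alpha \\
    \p^B_\alpha \to \sy{bad}^B\ \sy{loop} \qquad\quad
    \sy{loop}\ x \to \sy{loop}\ x
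  \end{gather*}
  In the first of these, $u$ is any answer pattern of type $T$,
  and $\tau$ maps each of its variables to some $\p_\beta$ with $\beta < \alpha$.
  We write $\G$ for $\G_{\omega_1}$, and omit type superscripts where possible.
\end{definition}

We use this definition for left-linear systems.
If such a system is AFP, every variable of an answer pattern is accessible in it,
so (answer) does not mention any $\p_\beta$.

\subsection{The Characterization}
The following is our main result (see \cref{app:main} for the proof).

\begin{theorem}\label{thm:main}
  Let $\R_0$ be left-linear, and a constructor system or AFP.
  Let $X$ be a set of terms of $\R_0$ that contains each non-constructor symbol occurring in an answer pattern.
  The following are equivalent:
  \begin{bracketenumerate}
  \item every $t \in X$ is universally computable;
  \item every $t \in X$ is computable in $\R_0 \cup \G$;
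  \item $\probe_\alpha(t)$ terminates in $\R_0 \cup \G$ for all $t \in X$ and $\alpha < \omega_1$.
  \end{bracketenumerate}
  The implication from (3) to (1) holds for every left-linear $\R_0$ and every set $X$.
\end{theorem}

Condition (3) is a plain termination statement about one system.
For a constructor system, the condition on $X$ is vacuous, so the theorem applies to each term separately.
For AFP systems, it takes a particularly simple form.

\begin{corollary}\label{cor:afp}
  A left-linear AFP system $\R_0$ is universally computable if and only if $\R_0 \cup \G$ is terminating.
\end{corollary}

\begin{example}\label{ex:static}
  The system $\{\, \sy{f}\ \sy{a} \to \sy{ap}\ \sy{f},\ \sy{ap}\ F \to F\ \sy{b} \,\}$,
  where $\sy{f} : \sy{o} \to \sy{o}$, is AFP.
  Its SDP $\sy{f}^\sharp\ \sy{a} \Rightarrow \sy{f}^\sharp\ y$ forms an infinite computable chain,
  so the criterion of \cite{GHKV24} fails.
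  The only answer pattern is $\sy{a}$.
  Apart from inspections, which here just descend to a subterm, the only reduction of $\sy{f}\ \g_\alpha$ is
  $\sy{f}\ \g_\alpha \to \sy{f}\ \sy{a} \to \sy{ap}\ \sy{f} \to \sy{f}\ \sy{b}$.
  The term $\sy{ap}\ \g_\alpha$ reduces to $\g_\alpha\ \sy{b}$, which drops or tests $\sy{b}$ and then stops.
  So the system is universally computable.

  The ordinals come into play in the following fragment of Hofmann's breadth-first traversal \cite{BMS19}.
  Let $A \succ B$, $\sy{next} : ((A \to B) \to B) \to A$ and $\sy{run} : A \to B$,
  with the rule $\sy{run}\ (\sy{next}\ F) \to F\ \sy{run}$.
  There is again an infinite computable chain.
  In $\R_0 \cup \G$, we have
  \[ \sy{run}\ \g_\alpha \to \sy{run}\ (\sy{next}\ \g_\beta) \to \g_\beta\ \sy{run} \to \sy{stop}\ \probe_\beta(\sy{run})
     \qquad (\beta < \alpha), \]
  and the only alternative is a (drop) step to a normal form.
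  By induction on $\alpha$, all probes of $\sy{run}$ terminate.
\end{example}

\begin{example}\label{ex:lam}
  Let $\sy{lam} : (\sy{o} \to \sy{o}) \to \sy{o}$, and consider the rules
  \[ \sy{twice}\ (\sy{lam}\ F) \to \sy{lam}\ (\sy{comp}\ F\ F) \qquad\quad \sy{comp}\ F\ G\ x \to F\ (G\ x) \]
  where $x : \sy{o}$.
  This system is not AFP for any sort ordering.
  The term $\sy{twice}\ \g_\alpha$ reduces to $\sy{lam}\ (\sy{comp}\ \p_\beta\ \p_\beta)$.
  Since $\p_\beta$ is never applied, the probes of $\sy{twice}$ terminate, and $\sy{twice}$ is universally computable.
  In contrast, a symbol defined by $\sy{app}\ (\sy{lam}\ F) \to F$ is not,
  because $\sy{app}\ \g_\alpha\ \g_\alpha$ reduces to the looping term $\p_\beta\ \g_\alpha$.
\end{example}

\begin{remark}\label{rem:linear}
  There is also a sufficient condition for systems that are not left-linear.
  Rename apart the repeated variables in the left-hand sides of $\hat\R_0$, keeping one copy of each for use on the right.
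  If the probes of $t$ terminate in the resulting system together with its generic extension,
  then $t$ is universally computable for $\R_0$ (see \cref{app:main}).
\end{remark}

\subsection{Hidden Symbols}
By \cref{thm:main}, a left-linear system is publicly computable if the probes of its non-hidden symbols terminate.
The converse is not immediate, because (inspect) may mention hidden symbols.
Let $\G^-$ be $\G$ without (inspect).
These rules turn out to be unnecessary for the simplest sort ordering.

\begin{corollary}\label{cor:public}
  Let $\R_0$ be left-linear, and AFP for the ordering that equates all sorts.
  Suppose that no hidden symbol occurs in an answer pattern, so that $\G^-$ is public.
  The following are equivalent:
  \begin{bracketenumerate}
  \item $\R_0$ is publicly computable;
  \item every non-hidden symbol of $\R_0$ is computable in $\R_0 \cup \G^-$;
  \item $f\ \g_\alpha \cdots \g_\alpha$, fully applied, terminates in $\R_0 \cup \G^-$
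    for all non-hidden symbols $f$ of $\R_0$ and all $\alpha < \omega_1$;
  \item every public term of $\R_0$ is universally computable.
  \end{bracketenumerate}
\end{corollary}

\section{Consequences for the DP Framework}\label{sec:dp}
In this section, $\R_0$ is left-linear and AFP, and no hidden defined symbol occurs in an answer pattern.
The chain criterion then needs only one extension (see \cref{app:dp} for the proofs).

\begin{theorem}\label{thm:chain}
  If there is no infinite computable public $(\SDP(\R_0), \R_0 \cup \G)$-chain,
  then every public term is universally computable.
  In particular, $\R_0$ is publicly computable.
\end{theorem}

We may therefore run the framework of \cite[Section~5]{GHKV24} with $\G$ in place of the unknown extension.
Its processors remain available, as their soundness proofs do not use that the extension is public.
Since all the rules are now known, we can add reduction pairs.
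We use weakly monotonic interpretations \cite{Pol96} over ordinals.

\begin{definition}
  Let $\kappa$ be a regular cardinal greater than the number of rules in $\G$; for countable $\R_0$, take $\omega_2$.
  Interpret each sort by $\kappa$, and each function type by the weakly monotonic maps, ordered pointwise.
  An \emph{ordinal interpretation} $\J$ assigns to each symbol of $\R_0$, and to each marked symbol,
  an element of the domain of its type.
  We write $s \ge_\J t$ or $s >_\J t$ if that inequality holds between the values of $s$ and $t$ under all valuations.

  Let $\Pp' \subseteq \Pp$ be sets of SDPs. We say that $\J$ \emph{orients} $\Pp'$ within $\Pp$ if
  \begin{itemize}
  \item $\ell \ge_\J r$ for every rule $\ell \to r$ of $\hat\R_0$, and
  \item $s^\sharp\sigma \ge_\J t^\sharp\sigma$ for every $s^\sharp \Rightarrow t^\sharp\ [\varphi \mid L]$ in $\Pp$
    and every respecting $\sigma$ that is the identity outside $L$,
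    with $>_\J$ in place of $\ge_\J$ for the SDPs in $\Pp'$.
  \end{itemize}
\end{definition}

These requirements do not mention the rules of $\G$.

\begin{theorem}\label{thm:pair}
  If an ordinal interpretation orients $\Pp'$ within $\Pp$,
  then every $(\Pp, \R_0 \cup \G)$-chain contains only finitely many occurrences of SDPs from $\Pp'$.
  Hence the processor that replaces $\Pp$ by $\Pp \setminus \Pp'$, with the flag for arbitrary chains, is sound.
\end{theorem}

\begin{example}
  Consider division on unary numbers \cite{AG00}:
  \begin{align*}
    \sy{minus}\ x\ 0 &\to x & \sy{quot}\ 0\ (\sy{s}\ y) &\to 0 \\
    \sy{minus}\ (\sy{s}\ x)\ (\sy{s}\ y) &\to \sy{minus}\ x\ y &
    \sy{quot}\ (\sy{s}\ x)\ (\sy{s}\ y) &\to \sy{s}\ (\sy{quot}\ (\sy{minus}\ x\ y)\ (\sy{s}\ y))
  \end{align*}
  The subterm criterion cannot remove the recursive SDP of $\sy{quot}$.
  Interpret $0$ by $0$ and $\sy{s}$ by the successor function,
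  and let $\sy{minus}$, $\sy{quot}$ and their marked versions return their first argument.
  This orients all the SDPs strictly, so the system is universally computable.
\end{example}

\begin{example}
  The same processor with $\N$ in place of $\kappa$ is unsound. Consider
  \[ \sy{f}\ x \to \sy{h}\ x\ x \qquad\quad \sy{h}\ (\sy{s}\ y)\ x \to \sy{f}\ (\sy{pre}\ x) \qquad\quad \sy{pre}\ (\sy{s}\ x) \to x \]
  Over $\N$, interpret $\sy{s}$ by $x + 1$, $\sy{pre}$ by $\max(x-1, 0)$, $\sy{f}^\sharp$ by $2x + 1$,
  $\sy{h}^\sharp\ u\ x$ by $2\max(x, \min(u, 1))$, and the other symbols by $0$.
  This orients the rules weakly and all three SDPs strictly.
  However, $\sy{pre}^n\ \g_\omega \to^* \sy{s}\ \g_0$ for every $n$.
  So $\sy{f}\ (\sy{pre}^n\ \g_\omega) \to^+ \sy{f}\ (\sy{pre}^{n+1}\ \g_\omega)$ for every $n$,
  and $\sy{f}$ is not universally computable.
\end{example}

\section{The Limits of the Characterization}\label{sec:limits}
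One might hope for a version of \cref{thm:main} without hypotheses, or with a simpler extension.
This section shows that neither exists in the following precise senses.

\subsection{The Hypotheses}

\begin{theorem}\label{thm:sharp}
  Among the finite left-linear systems, and also among the finite AFP systems, there exist:
  \begin{bracketenumerate}
  \item a system with two symbols, neither of them universally computable,
    such that in every extension at least one of them is computable;
  \item a universally computable system that loses this property when one rule is deleted,
    although its signature and its answer patterns stay the same.
  \end{bracketenumerate}
\end{theorem}

The examples are in \cref{app:sharp}.
In those for part (1), the only non-constructor symbol in the answer patterns is universally computable.
So the equivalence of (1) and (2) in \cref{thm:main} fails for them whichever extension replaces $\G$,
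even one chosen for the system at hand.
Termination is preserved when rules are deleted.
So part (2) excludes an exact criterion of the form (3)
for any extension determined by the signature and the answer patterns.

\subsection{The Ordinals}
We now fix a countable theory whose values and operations are computably presented.
A system is \emph{finite} if it has finitely many sorts, rules and symbols other than values.
Recall that $\delta^1_2$ is the supremum of the order types of the $\Delta^1_2$ well-orderings of $\N$.

\begin{theorem}\label{thm:complexity}
  Consider the finite left-linear systems that are constructor systems or AFP.
  \begin{bracketenumerate}
  \item Universal computability of such systems is $\Pi^1_2$-complete.
    It is already $\Pi^1_2$-hard for unconstrained first-order constructor systems whose rules use a single sort.
  \item The least ordinal $\gamma$ such that each such system is universally computable exactly when
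    the probes of all its symbols terminate in $\R_0 \cup \G_\gamma$ is $\delta^1_2$.
  \end{bracketenumerate}
\end{theorem}

The proof is in \cref{app:complexity}.
For comparison, termination of finite first-order systems is $\Pi^0_2$-complete,
and finiteness of their dependency pair problems without minimality is $\Pi^1_1$-complete \cite{EGZ09}.
Termination of a recursively enumerable set of rules is a $\Pi^1_1$ property.
Hence no extension that can be enumerated effectively from $\R_0$ can take the place of $\G$ in condition (3).
In particular, $\mathcal{C}_{\mathcal{E}}$ cannot.

\section{Conclusion and Future Work}
For left-linear systems that are constructor systems or AFP,
universal computability is exactly a termination property of one explicit system.
Three questions remain.
\begin{itemize}
\item We have an exact criterion for public computability only in the setting of \cref{cor:public}.
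  For other sort orderings, a public client may be unable to inspect an uncomputable argument of a hidden symbol,
  and our criterion is only proved sufficient.
\item Outside the class of \cref{thm:main}, our sufficient conditions are not claimed to subsume the criterion of \cite{GHKV24}.
  \Cref{thm:sharp} leaves room for exact results on other subclasses.
\item We have not implemented the criteria.
  \Cref{thm:pair} suggests searching for polynomial interpretations with the natural sum and product of ordinals.
\end{itemize}

\appendix

\section{Proofs of the Results}

\subsection{The Proof of Lemma~\ref{lem:basic}}\label{app:basic}

\begin{proof}
  (1) Neutral terms have only neutral reducts, and each $E_\mu$ is closed under reduction.
  This settles base types. For $T \to U$, use induction on types.
  If $s \in \C_\lambda(T \to U)$, then $s\ x$ terminates for a variable $x$, so $s$ terminates.
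  Closure under reduction is inherited from $U$.
  A terminating neutral term applied to a terminating term is again terminating and neutral.

  (2) The first inclusion holds by definition.
  It is an equality if $\lambda$ is negative for $B$, since then $(B,\beta) < \lambda$ for all $\beta$.
  The rest follows by induction on types.

  (3) A label $\mu = (B,\beta)$ is positive for the types of the accessible arguments of every symbol with result sort $B$.
  So the direction from left to right follows from (2).
  For the converse, let $B$ be the sort of the term.
  As $\Lambda$ is regular and exceeds the number of terms, there is an $\alpha < \Lambda$
  with $\C_{(B,\alpha)}(B') = \C_\top(B')$ for all $B' \precsim B$.
  The same equality then holds for all types over these sorts.
  Hence a term with the stated property belongs to $E_{(B,\alpha)}$.

  (4) Every reduction from the term either stays within the arguments or passes through a head reduct.
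  So the conditions of (3) hold.
  If no rule defines $f$, then the only possible head reducts are values, which are computable by (3).
\end{proof}

The equation in \cite{FK19,GHKV24} adds one requirement to (3).
Termination must persist when one also allows top-level steps
from $f\ s_1 \cdots s_n$ to a term $s_i\ t_1 \cdots t_k$ of base type, with $i \in \Acc(f)$ and all $t_j$ computable.
Our predicate meets this requirement.
Indeed, if $f\ s_1 \cdots s_n \in E_\mu$, then $\mu$ is negative for the types of the $t_j$.
By (2), the term $s_i\ t_1 \cdots t_k$ is terminating and neutral, or lies in some $E_\nu$ with $\nu < \mu$.
So results of \cite{GHKV24}, in particular \cref{prop:chain}, apply to our predicate.

\subsection{The Proof of Theorem~\ref{thm:main}}\label{app:main}
The implication from (1) to (2) holds because $\G$ is an extension.
We prove the other two implications separately, and then the corollaries.

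\subsubsection*{From (2) to (3)}

\begin{lemma}\label{lem:complete}
  Let $\R_0$ be left-linear, and a constructor system or AFP.
  Suppose that the non-constructor symbols in its answer patterns are computable in $\R_0 \cup \G$.
  Then all $\g^T_\alpha$ and all $\test_B$ are computable in $\R_0 \cup \G$.
\end{lemma}

\begin{proof}
  We work in $\R_0 \cup \G$ and start with three observations.

  (a) \emph{Terminating terms of sort $\obs$ are computable.}
  The symbols with result sort $\obs$ are the $\test_B$, which have no accessible argument,
  and $\sy{loop}$, whose applications do not terminate. Apply \cref{lem:basic}(3).

  (b) \emph{For a sort $B$, the term $\p^B_\alpha$ is not computable.}
  It reduces to $\sy{bad}^B\ \sy{loop}$, whose argument is accessible and not computable.

  (c) \emph{Let $u\tau$ be the right-hand side of an (answer) rule.
  If $\tau(x)$ is computable for each variable $x$ with $u \acc x$, then $u\tau$ is computable.}
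  If $\R_0$ is AFP, this condition covers all the variables of $u$.
  All the symbols of $u$ are computable too, so $u\tau$ is computable.
  Otherwise $\R_0$ is a constructor system.
  Then each $\p^T_\alpha$ terminates, by induction on $\alpha$:
  it rewrites either to the normal form $\sy{bad}\ \sy{loop}$,
  or to a term built from constructors and unapplied symbols $\p_\beta$ with $\beta < \alpha$.
  Consequently all subterms of $u\tau$ terminate.
  Now $u'\tau$ is computable whenever $u \acc u'$, by induction on $u'$.
  For a variable this is the assumption.
  Otherwise, apply $u'\tau$ to computable arguments and use \cref{lem:basic}(4),
  noting that a constructor has no head reducts.

  Call a label $\lambda$ \emph{safe} if $\test_B\ s$ terminates for every sort $B$ of $\R_0$ and every $s \in \C_\lambda(B)$.

  \medskip\noindent
  \emph{Claim 1. If $\lambda$ is safe and negative for $T$, then $\g^T_\alpha \in \C_\lambda(T)$.}

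  We use induction on $\alpha$, and then on $T = T_1 \to \cdots \to T_n \to B$.
  Take $s_i \in \C_\lambda(T_i)$.
  These terms are computable, as $\lambda$ is positive for the $T_i$.
  Moreover, $\C_\lambda(B) = \C_\top(B)$, as $\lambda$ is negative for $B$.
  By \cref{lem:basic}(4), it suffices to show that each head reduct of $\g^T_\alpha\ s_1 \cdots s_n$ is computable.
  Since $\C_\lambda(T_i)$ is closed under reduction, we write $s_i$ for its reducts as well.
  \begin{itemize}
  \item (drop) gives $\g_\alpha\ s_2 \cdots s_n$. This is computable by the inner induction hypothesis.
  \item (call) gives $\sy{stop}\ \probe_\alpha(s_1)\ s_2 \cdots s_n$.
    Write $T_1 = U_1 \to \cdots \to U_k \to B_1$.
    The label $\lambda$ is negative for each $U_j$, so $\g^{U_j}_\alpha \in \C_\lambda(U_j)$ by the inner induction hypothesis.
    Hence $s_1\ \g_\alpha \cdots \g_\alpha \in \C_\lambda(B_1)$.
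    By safety, $\probe_\alpha(s_1)$ terminates, and by (a) it is computable.
    The constructor $\sy{stop}$ is computable, so the head reduct is.
  \item (answer) gives $u\tau\ s_1 \cdots s_n$.
    If $u \acc x$, then every sort in the type of $x$ is $\precsim B$.
    Since $\lambda$ is negative for $B$, it is both positive and negative for that type.
    So $\tau(x) = \g_\beta$, where $\beta < \alpha$, is computable by the outer induction hypothesis.
    Now apply (c).
  \end{itemize}

  \noindent
  \emph{Claim 2. Every label $\lambda$ is safe.}

  We use induction on $\lambda$. Let $s \in \C_\lambda(B)$.
  As $s$ terminates, an infinite reduction of $\test_B\ s$ must contain a root step
  from $\test_B\ s'$ for some reduct $s'$ of $s$.
  Then $s$ is not neutral, so $s \in E_\mu$ for some $\mu = (B,\beta) < \lambda$.
  By (b), the step is an instance of (inspect).
  So $s' = f\ s_1 \cdots s_n$, and the result is $\probe_\alpha(s_i)$ for some $i \in \Acc(f)$.
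  Let $T_i = U_1 \to \cdots \to U_k \to B'$ be the type of $s_i$.
  Then $s_i \in \C_\mu(T_i)$, and $\mu$ is negative for each $U_j$.
  By the induction hypothesis, $\mu$ is safe.
  Claim~1 gives $s_i\ \g_\alpha \cdots \g_\alpha \in \C_\mu(B')$, so $\probe_\alpha(s_i)$ terminates.
  Thus there is no such infinite reduction.

  \medskip
  The lemma follows from the two claims for $\lambda = \top$, together with (a).
\end{proof}

Under condition (2) of the theorem, the hypothesis of \cref{lem:complete} holds.
For $t \in X$, the term $\probe_\alpha(t)$ is then built from computable terms by application, so it terminates.

\subsubsection*{From (3) to (1)}
Here we only assume that $\R_0$ is left-linear.

\begin{lemma}\label{lem:collapse}
  Let $t$ be a term of $\R_0$.
  If some probe of $t$ is non-terminating in $\R_0 \cup \G_\gamma$ for some ordinal $\gamma$,
  then the same holds for some countable $\gamma$, and hence for $\gamma = \omega_1$.
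\end{lemma}

\begin{proof}
  An infinite reduction and its starting probe involve only countably many ordinals.
  The rules depend only on how these ordinals are ordered.
  So we may replace them, preserving their order, by an initial segment of $\omega_1$.
\end{proof}

Fix an arbitrary extension $\R_1$, and put $\R = \R_0 \cup \R_1$.
Labels, computability and heights now refer to $\R$.
Choose a strictly increasing map $\rho$ from labels to ordinals.
Choose $\gamma$ above all the values of $\rho$ and of $\hgt$, and put $\Sy = \R_0 \cup \G_\gamma$.

We simulate $\R$ in $\Sy$ by enclosing the client's terms in boxes.
For a type $T$ of $\R_0$ and a term $s : T$ of $\R$, there are two kinds of \emph{boxes} of type $T$ with \emph{content} $s$:
\begin{itemize}
\item $\bx{s}{\lambda}$, where $\lambda$ is a label that is positive for $T$, and $s \in \C_\lambda(T)$;
\item $\bx{s}{\alpha}^\p$, where $s$ terminates and $\hgt(s) \le \alpha < \gamma$.
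  This kind exists only if $\R_0$ is not AFP.
\end{itemize}
A \emph{boxed term} $b$ is built by application from boxes and from the symbols and variables of $\R_0$.
Its \emph{erasure} $\era(b)$ replaces each box by its content.
Its \emph{abstraction} $\abs(b)$ replaces $\bx{s}{\lambda}$ by $\g_{\rho(\lambda)}$, and $\bx{s}{\alpha}^\p$ by $\p_\alpha$.
We call $b$ \emph{clean} if no box in it is applied to an argument.

\begin{lemma}\label{lem:descent}
  Let $u : T$ be a pattern other than a variable, let $u\sigma \in \C_\lambda(T)$, and let $u \acc x$ for a variable $x : U$.
  Then $\sigma(x) \in \C_\mu(U)$ for some $\mu < \lambda$ that is positive for $U$.
\end{lemma}

\begin{proof}
  We use induction on $u$.
  Write $u = f\ u_1 \cdots u_m$, with $u_i \acc x$ and $i \in \Acc(f)$.
  Applying $u\sigma$ to variables gives a non-neutral element of $\C_\lambda(B)$, where $B$ is the result sort of $f$.
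  This element lies in $E_\mu$ for some $\mu = (B,\beta) < \lambda$.
  So $u_i\sigma \in \C_\mu(T_i)$, where $T_i$ is the type of $u_i$, and $\mu$ is positive for $T_i$.
  If $u_i = x$, we are done. Otherwise, apply the induction hypothesis to $u_i$.
\end{proof}

\begin{lemma}\label{lem:match}
  Let $\ell \to r$ be a rule of $\hat\R_0$, let $\ell \vartriangleright u$, and let $b$ be clean with $\era(b) = u\sigma$.
  Then there are a substitution $\tau$ and, for each $x \in \Var(u) \cap \Var(r)$, a boxed term $b_x$, such that
  \[ \abs(b) \to_\Sy^* u\tau, \qquad \era(b_x) = \sigma(x), \qquad \abs(b_x) = \tau(x). \]
\end{lemma}

\begin{proof}
  We use induction on $u$. If $u$ is a variable, take $b_u = b$.
  Otherwise, let $u = f\ u_1 \cdots u_m$.
  If $b$ is not a box, then $b = f\ b_1 \cdots b_m$, because $b$ is clean.
  Apply the induction hypothesis to each $u_i$.
  The results can be combined, since the $u_i$ share no variables.

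  If $b$ is a box, let $\tau$ map each variable $x \in \Var(u) \setminus \Var(r)$ to the $\sy{c}$ of its type.
  For the other variables, define $b_x$ as follows and put $\tau(x) = \abs(b_x)$.
  \begin{itemize}
  \item Suppose $b = \bx{u\sigma}{\alpha}^\p$. Take $b_x = \bx{\sigma(x)}{\hgt(\sigma(x))}^\p$.
    Since $u\sigma \vartriangleright \sigma(x)$, we have $\hgt(\sigma(x)) < \alpha$.
    So $\p_\alpha \to u\tau$ is a rule.
  \item Suppose $b = \bx{u\sigma}{\lambda}$.
    If $u \acc x$, take $b_x = \bx{\sigma(x)}{\mu}$ with $\mu$ from \cref{lem:descent}; then $\rho(\mu) < \rho(\lambda)$.
    Otherwise $\R_0$ is not AFP, and we take $b_x = \bx{\sigma(x)}{\hgt(\sigma(x))}^\p$.
    This is a box, because $\sigma(x)$ is a subterm of a terminating term.
    So $\g_{\rho(\lambda)} \to u\tau$ is an (answer) rule.\qedhere
  \end{itemize}
\end{proof}

\begin{lemma}\label{lem:step}
  Let $b$ be clean and $\era(b) \to_\R s$.
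  Then $s = \era(b')$ for a boxed term $b'$ such that
  either $b'$ arises from $b$ by rewriting the content of one box, or $\abs(b) \to_\Sy^+ \abs(b')$.
  In the first case, $b'$ is clean and $\abs(b') = \abs(b)$.
\end{lemma}

\begin{proof}
  If the redex lies within the content of a box, rewrite it there.
  The result is again a box with the same label or ordinal.
  Otherwise, since no box is applied, the redex is the erasure of a part $f\ b_1 \cdots b_m$ of $b$, with $f$ a symbol of $\R_0$.
  As $\R_1$ does not define $f$, the step uses a rule $f\ \ell_1 \cdots \ell_m \to r$ of $\hat\R_0$.
  Apply \cref{lem:match} to each $\ell_i$ and $b_i$, and combine the results by left-linearity.
  We get $\abs(f\ b_1 \cdots b_m) \to_\Sy^* (f\ \ell_1 \cdots \ell_m)\tau \to_\Sy r\tau$.
  Obtain $b'$ by replacing $f\ b_1 \cdots b_m$ by $r$, with each variable $x$ instantiated to $b_x$.
\end{proof}

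\begin{lemma}\label{lem:sound}
  Let $b$ be a boxed term of sort $B$.
  If $w = \test_B\ \abs(b)$ terminates in $\Sy$, then $\era(b)$ is computable.
\end{lemma}

\begin{proof}
  We use induction on $w$, along the transitive closure of ${\to_\Sy} \cup {\vartriangleright}$.
  Call a boxed term $d$ a \emph{successor} if $\abs(b) \to_\Sy^* \abs(d)$.
  In particular, $b$ is a successor.

  \emph{Cleaning.}
  We claim that for each successor $d$ there is a clean $d'$ with $\era(d') = \era(d)$ and $\abs(d) \to_\Sy^* \abs(d')$.
  Suppose that a box in $d$ is applied to $d_1$.
  It cannot be a $\p$-box, because $\p_\alpha\ \abs(d_1)$ loops and $w$ terminates.
  So it is a box $\bx{s}{\lambda}$ of some type $T \to U$, with $T = T_1 \to \cdots \to T_k \to B'$.
  The label $\lambda$ is positive for $U$ and the $T_j$, and negative for $B'$.

  Take any $t_j \in \C_\lambda(T_j)$, and put $d_2 = d_1\ \bx{t_1}{\lambda} \cdots \bx{t_k}{\lambda}$.
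  Then $\test_{B'}\ \abs(d_2) = \probe_{\rho(\lambda)}(\abs(d_1))$.
  By (call), this is a proper subterm of a reduct of $w$.
  The induction hypothesis gives
  \[ \era(d_1)\ t_1 \cdots t_k \in \C_\top(B') = \C_\lambda(B'). \]
  As the $t_j$ were arbitrary, $\era(d_1) \in \C_\lambda(T)$, and therefore $s\ \era(d_1) \in \C_\lambda(U)$.
  Replace $\bx{s}{\lambda}\ d_1$ by the box $\bx{s\ \era(d_1)}{\lambda}$.
  This preserves the erasure, performs a (drop) step on the abstraction, and makes the boxed term smaller.
  Repeating it proves the claim.

  \emph{Termination.}
  By cleaning and \cref{lem:step}, every reduction from $\era(b)$ is the erasure of a sequence of clean successors.
  In this sequence, each step either rewrites within a box or causes at least one step on the abstraction.
  Since $w$ terminates, there are only finitely many steps of the second kind.
  After the last of them, there are finitely many boxes, and their contents terminate.
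  So the reduction is finite.

  \emph{Accessible arguments.}
  Let $f\ s_1 \cdots s_n$ be a reduct of $\era(b)$, and let $i \in \Acc(f)$.
  We have just seen that this reduct is the erasure of a clean successor $d$.
  If $d$ is a box $\bx{s}{\lambda}$, then its content is computable, and hence so is $s_i$.
  The term $d$ is not a $\p$-box, because $\test_B\ \p_\alpha$ loops.
  In the remaining case, $d = f\ d_1 \cdots d_n$ with $f$ a symbol of $\R_0$.
  Take computable terms $t_1, \ldots, t_k$ such that $s_i\ t_1 \cdots t_k$ has a sort $B'$.
  By (inspect),
  \[ w \to_\Sy^+ \test_{B'}\ \abs(d_i\ \bx{t_1}{\top} \cdots \bx{t_k}{\top}). \]
  By the induction hypothesis, $s_i\ t_1 \cdots t_k$ is computable. So $s_i$ is computable.

  By \cref{lem:basic}(3), $\era(b)$ is computable.
\end{proof}

Now assume condition (3) of the theorem, and let $t \in X$.
By \cref{lem:collapse}, $\probe_{\rho(\top)}(t)$ terminates in $\Sy$.
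Let $t_1, \ldots, t_n$ be computable terms of $\R$ such that $t\ t_1 \cdots t_n$ has a base type.
\Cref{lem:sound}, applied to $t\ \bx{t_1}{\top} \cdots \bx{t_n}{\top}$, shows that this term is computable.
Hence $t$ is computable in $\R$.
As $\R_1$ was arbitrary, this completes the proof of \cref{thm:main}.

For \cref{rem:linear}, let $\Sy$ consist of the linearized system and its generic extension.
The rules of $\R_0$ enter the argument only through \cref{lem:step}.
Each step by a rule of $\hat\R_0$ is also a step by its linearization, so the proof is unchanged.

\begin{proof}[Proof of \cref{cor:afp}]
  If $\R_0$ is universally computable, then all the symbols of $\R_0 \cup \G$ are computable,
  by \cref{lem:complete} and \cref{lem:basic}(4).
  So all terms are computable and terminate.
  The converse is the implication from (3) to (1) in \cref{thm:main}.
\end{proof}

\begin{proof}[Proof of \cref{cor:public}]
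  Clearly (4) implies (1), and (1) implies (2).
  The proof of \cref{lem:complete} remains valid without (inspect), so (2) implies (3).

  To derive (4) from (3), delete (inspect) from $\Sy$.
  \Cref{lem:collapse,lem:descent,lem:match,lem:step} are unaffected,
  with $f\ \g_\alpha \cdots \g_\alpha$ in place of the probe in \cref{lem:collapse}.
  We prove \cref{lem:sound} with $w = \abs(b)$ instead of $w = \test_B\ \abs(b)$.
  There are no $\p$-boxes, since $\R_0$ is AFP.
  In the cleaning step, $\abs(d_2)$ is a proper subterm of a reduct of $w$, so the induction hypothesis applies.
  In the last step, $d_i$ has a base type, because all the sorts of $\R_0$ are equivalent.
  As $\abs(d_i)$ is a proper subterm of a reduct of $w$, the induction hypothesis applies to it directly.
  It follows as before that each non-hidden symbol is universally computable.
\end{proof}

\subsection{The Proofs of Theorems~\ref{thm:chain} and~\ref{thm:pair}}\label{app:dp}

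\begin{proof}[Proof of \cref{thm:chain}]
  Let $X$ contain all the symbols of $\R_0$ except the hidden defined ones.
  By \cref{prop:chain} and \cref{lem:basic}(4), these symbols are computable in $\R_0 \cup \G$.
  By \cref{thm:main}, they are universally computable.
  Hence so is every public term.
\end{proof}

\begin{proof}[Proof of \cref{thm:pair}]
  Each domain has a least element, and pointwise suprema of families of fewer than $\kappa$ elements.
  We extend $\J$ to the symbols of $\G$.
  Interpret $\sy{c}$, $\sy{stop}$ and $\test$ by least elements.
  Define $\J(\g^T_\alpha)$ by recursion on $\alpha$ and then on $T$, as the supremum of
  \begin{itemize}
  \item the values of the ground terms $u\tau$ in its (answer) rules, and
  \item if $T = T' \to U$, the constant map with value $\J(\g^U_\alpha)$.
  \end{itemize}
  Then (answer) and (drop) are weakly decreasing by construction.
  So are (call) and (inspect), whose right-hand sides denote least elements.
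  There are no other rules, as $\R_0$ is AFP.

  The relations $\ge_\J$ and $>_\J$ are closed under substitution, and $\ge_\J$ is closed under contexts.
  So no step of $\R_0 \cup \G$ increases the value of a term.
  Under any fixed valuation, a chain thus yields a non-increasing sequence of ordinals,
  which strictly decreases at each SDP from $\Pp'$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
Take two sorts $\sy{e} \succ \sy{d}$, the constructors
$\sy{a}, \sy{b} : \sy{d}$, $\sy{z} : \sy{e}$ and $\sy{lim} : (\sy{d} \to \sy{e}) \to \sy{e}$, and the rules
\[ \sy{h}\ F\ x \to \sy{sel}\ x\ x\ F \qquad\qquad \sy{sel}\ \sy{a}\ \sy{b}\ F \to F\ \sy{z} \]
where $F : \sy{e} \to \sy{e}$ and $x : \sy{d}$.
The argument of $\sy{lim}$ is accessible, while arguments of type $\sy{e} \to \sy{e}$ never are.
By \cref{lem:basic}(4), $\sy{sel}$ and $\sy{h}$ are universally computable.
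We add one of two definitions of a symbol $\sy{k}$ with result sort $\sy{e}$:
\begin{align*}
  \text{(I)} \quad & \sy{k}\ (\sy{lim}\ (\sy{h}\ F)) \to F\ \sy{z} \\
  \text{(II)} \quad & \sy{k}\ F \to \sy{m}\ (F\ \sy{z})\ F \qquad\quad \sy{m}\ (\sy{lim}\ (\sy{h}\ F))\ F \to \sy{k}\ F
\end{align*}
Variant (I) is left-linear, and variant (II) is AFP.
Call a term of sort $\sy{d}$ \emph{ambiguous} if it reduces to both $\sy{a}$ and $\sy{b}$.
The next two lemmas also apply after further symbols and rules of sort $\sy{d}$ are added, as below.

\begin{lemma}\label{lem:rich}
  In any extension that has a computable ambiguous term $n$, the symbol $\sy{k}$ is computable.
\end{lemma}

\begin{proof}
  Suppose that $t \in \C_\lambda(\sy{e})$ reduces to $\sy{lim}\ (\sy{h}\ s')$.
  Then $\sy{h}\ s' \in \C_\mu(\sy{d} \to \sy{e})$ for some $\mu = (\sy{e},\beta) < \lambda$.
  Since $n \in \C_\mu(\sy{d})$ and $\sy{h}\ s'\ n \to^* s'\ \sy{z}$, we obtain $s'\ \sy{z} \in \C_\mu(\sy{e})$.
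  In variant (I), this shows that all head reducts of $\sy{k}\ t$ are computable whenever $t$ is.

  For (II), we show by induction on $\lambda$ that $\sy{k}\ s$ is computable
  if $s$ is computable and $s\ \sy{z} \in \C_\lambda(\sy{e})$.
  A head reduct of $\sy{k}\ s$ is a term $\sy{m}\ (s_1\ \sy{z})\ s_1$ with $s \to^* s_1$, and its arguments are computable.
  Each of its own head reducts is a term $\sy{k}\ s'$ with $s_1 \to^* s'$ and $s_1\ \sy{z} \to^* \sy{lim}\ (\sy{h}\ s')$.
  Then $s'$ is computable, and $s'\ \sy{z} \in \C_\mu(\sy{e})$ for some $\mu < \lambda$.
  So $\sy{k}\ s'$ is computable by the induction hypothesis.
  Two applications of \cref{lem:basic}(4) finish the proof.
\end{proof}

\begin{lemma}\label{lem:poor}
  Extend the system by $\sy{w} : \sy{e} \to \sy{e}$,
  with the rule $\sy{w}\ x \to \sy{w}\ x$ in variant (I) and the rule $\sy{w}\ \sy{z} \to \sy{lim}\ (\sy{h}\ \sy{w})$ in variant (II).
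  If the result has no ambiguous term, then $\sy{k}$ is not computable in it.
\end{lemma}

\begin{proof}
  The term $\sy{w}$ is a normal form.
  For computable $n : \sy{d}$, the term $\sy{sel}\ n\ n\ \sy{w}$ has no head reduct, so it is computable.
  Hence $\sy{h}\ \sy{w}$ and $\sy{lim}\ (\sy{h}\ \sy{w})$ are computable.
  In (I), $\sy{k}\ (\sy{lim}\ (\sy{h}\ \sy{w}))$ reduces to the looping term $\sy{w}\ \sy{z}$.
  In (II), $\sy{w}$ is computable, and
  $\sy{k}\ \sy{w} \to \sy{m}\ (\sy{w}\ \sy{z})\ \sy{w} \to \sy{m}\ (\sy{lim}\ (\sy{h}\ \sy{w}))\ \sy{w} \to \sy{k}\ \sy{w}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:sharp}]
  (1) To either variant, add Toyama's rule \cite{Toy87}
  $\sy{t}\ \sy{a}\ \sy{b}\ x \to \sy{t}\ x\ x\ x$, of sort $\sy{d}$.
  The symbol $\sy{t}$ is not computable in the extension $\{\, \sy{n} \to \sy{a},\ \sy{n} \to \sy{b} \,\}$.
  The symbol $\sy{k}$ is not computable in the extension of \cref{lem:poor},
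  where terms of sort $\sy{d}$ never change their head and so are not ambiguous.
  Now consider any extension.
  If it has a computable ambiguous term, then $\sy{k}$ is computable by \cref{lem:rich}.
  Otherwise $\sy{t}\ n\ n\ n$ has no head reduct for computable $n$, and $\sy{t}$ is computable by \cref{lem:basic}(4).

  (2) Instead of Toyama's rule, add $\sy{or}\ x\ y \to x$ and $\sy{or}\ x\ y \to y$, of sort $\sy{d}$.
  In every extension, $\sy{or}$ is computable and $\sy{or}\ \sy{a}\ \sy{b}$ is ambiguous.
  So $\sy{k}$ is computable by \cref{lem:rich}, and then so is $\sy{m}$.
  Thus the system is universally computable.
  Now delete $\sy{or}\ x\ y \to y$.
  In the extension of \cref{lem:poor}, a term of sort $\sy{d}$ can reduce to $\sy{a}$ or $\sy{b}$
  only if that constant is reached by following the first arguments of $\sy{or}$.
  So no term is ambiguous, and $\sy{k}$ is not computable.
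\end{proof}

\subsection{The Proof of Theorem~\ref{thm:complexity}}\label{app:complexity}
We use the following classical facts \cite[Chapters~3 and~4]{Mos09}.
\begin{itemize}
\item Each $\Sigma^1_2$ set $P \subseteq \N$ has the form
  $\{\, e \mid \exists Y \in 2^\N\ \forall Z \in \N^\N\ \exists k\ Q(e, Y{\restriction}k, Z{\restriction}k) \,\}$
  for a primitive recursive $Q$.
\item Each non-empty $\Sigma^1_2$ set of reals has a $\Delta^1_2$ member.
\item A subset of $\N$ that is $\Pi^1_1$ in a $\Delta^1_2$ real is $\Delta^1_2$, and no $\Pi^1_2$-complete set is $\Delta^1_2$.
\end{itemize}

\subparagraph*{Membership.}
By \cref{thm:main} and \cref{lem:collapse}, $\R_0$ fails to be universally computable exactly if there are
a well-ordering $W$ of $\N$, of some type $\gamma$, and an infinite reduction in $\R_0 \cup \G_\gamma$ from a probe of a symbol.
Being a well-ordering is $\Pi^1_1$.
With ordinals coded by elements of $W$, being such a reduction is arithmetical in $W$.
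So failure is $\Sigma^1_2$.

\subparagraph*{Hardness.}
Fix $P$ and $Q$ as above, and a number $e$.
We construct a system $\R^e$, computably in $e$, that is universally computable if and only if $e \notin P$.
The system guesses a tree, and demands that its argument contain a copy of that tree.

For $Y \in 2^\N$, let $T_Y$ be the tree of finite sequences $\nu$ of numbers
such that $Q(e, Y{\restriction}k, \nu{\restriction}k)$ fails for all $k < |\nu|$.
Then $e \in P$ if and only if some $T_Y$ has no infinite branch.
Enumerate all finite sequences as $\nu_0, \nu_1, \ldots$, primitive recursively and without repetition,
so that each sequence comes after its proper prefixes.
In particular, $\nu_0$ is empty and $|\nu_m| \le m$.
For $m \ge 1$, let $\parent_Y(m)$ be the index of the immediate prefix of $\nu_m$ if $\nu_m \in T_Y$, and $0$ otherwise.
This parent function makes $\N$ a tree with root $0$, which has an infinite branch exactly if $T_Y$ has one.
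Note that $\parent_Y(m) < m$, and that $\parent_Y(m)$ depends only on $Y{\restriction}(m-1)$.

Code bit strings bijectively by numbers in a primitive recursive way, and identify them with their codes.
The functions
\[ \sy{next}_0(w) = w0, \qquad \sy{next}_1(w) = w1, \qquad \sy{off}(w) = |w| - \parent_w(|w| + 1) \]
are primitive recursive.
The system $\R^e$ has the constructors $0$, $\sy{s}$ and $\sy{cons}$ over one sort.
It contains the usual rules for the primitive recursive definitions of these three functions on numerals, and the rules
\begin{align*}
  \sy{run}\ q\ l &\to \sy{wait}\ (\sy{nth}\ (\sy{off}\ q)\ l)\ (\sy{next}_b\ q)\ l \qquad (b \in \{0,1\}) \\
  \sy{wait}\ (\sy{s}\ y)\ q\ l &\to \sy{copy}\ q\ 0\ (\sy{cons}\ y\ l) \\
  \sy{copy}\ (\sy{s}\ q)\ r\ l &\to \sy{copy}\ q\ (\sy{s}\ r)\ l \\
  \sy{copy}\ 0\ r\ l &\to \sy{run}\ r\ l \\
  \sy{nth}\ 0\ (\sy{cons}\ y\ l) &\to y \\
  \sy{nth}\ (\sy{s}\ i)\ (\sy{cons}\ y\ l) &\to \sy{nth}\ i\ l
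\end{align*}
It is a left-linear first-order constructor system, and it is AFP.

\emph{Suppose that $e \in P$}, and choose $Y$ such that $T_Y$ has no infinite branch.
Consider the extension with constants $\sy{d}_m$ and the rules $\sy{d}_{\parent_Y(m)} \to \sy{s}\ \sy{d}_m$ for $m \ge 1$.
By induction on the tree, all $\sy{d}_m$ are computable.
Let $w_n$ be the numeral for $Y{\restriction}n$, and let
$l_n = \sy{cons}\ \sy{d}_n\ (\cdots (\sy{cons}\ \sy{d}_0\ 0))$.
Then
\[ \sy{nth}\ (\sy{off}\ w_n)\ l_n \to^* \sy{d}_{\parent_Y(n+1)} \to \sy{s}\ \sy{d}_{n+1}. \]
So $\sy{run}\ w_n\ l_n \to^+ \sy{run}\ w_{n+1}\ l_{n+1}$ for all $n$, and $\sy{run}$ is not computable.

\emph{Suppose conversely that $\R^e$ is not universally computable.}
By \cref{prop:chain}, some extension admits an infinite computable chain.
All the arguments in this chain terminate.
Each SDP whose two sides have the same head replaces the recursion argument by a proper subterm,
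so the chain changes its head infinitely often.
The only cycle through distinct heads is that through $\sy{run}^\sharp$, $\sy{wait}^\sharp$ and $\sy{copy}^\sharp$.
So the chain goes around this cycle forever.

The second argument of $\sy{copy}^\sharp$ is built from $0$ by adding $\sy{s}$.
Hence, after the first complete round, the successive calls of $\sy{run}^\sharp$ have the form
$\sy{run}^\sharp\ w_j\ l_j$ for $j = 0, 1, \ldots$, where each $w_j$ is a numeral.
In round $j$, there are a bit $b_j$ and a terminating term $y_j$ such that
\[ \sy{next}_{b_j}\ w_j \to^* w_{j+1}, \qquad
   \sy{nth}\ (\sy{off}\ w_j)\ l_j \to^* \sy{s}\ y_j, \qquad
   \sy{cons}\ y_j\ l_j \to^* l_{j+1}. \]
The extension cannot rewrite ground terms built from numerals and the primitive recursive symbols,
and the rules of $\R^e$ preserve their numerical value.
So $w_{j+1} = w_j b_j$. Let $Y$ be the limit of these bit strings.

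The first $j$ entries of $l_j$ are reducts of $y_{j-1}, \ldots, y_0$, in this order.
Put $m_j = |w_0| + j + 1$.
If $\parent_Y(m_j) = m_i$, then $i < j$ and $\sy{off}(w_j) = j - 1 - i$.
The second reduction above then forces $y_i \to^* \sy{s}\ y_j$, so $\hgt(y_j) < \hgt(y_i)$.
All but finitely many numbers are of the form $m_j$.
An infinite branch of the tree would therefore give an infinite descending sequence of ordinals.
So $T_Y$ has no infinite branch, and $e \in P$.
This proves part (1).

\subparagraph*{The Least Bound.}
Suppose that $\R_0$ is not universally computable.
The pairs of a well-ordering and a reduction from the membership proof then form a non-empty $\Pi^1_1$ set,
which has a $\Delta^1_2$ member.
So some probe is non-terminating in $\R_0 \cup \G_{\delta^1_2}$.
Since $\G_{\delta^1_2} \subseteq \G$, the bound $\delta^1_2$ gives an exact criterion.

Suppose that some $\gamma < \delta^1_2$ did so too.
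Increasing $\gamma$ within $\omega_1$ preserves exactness,
so we may assume that $\gamma$ is the type of a $\Delta^1_2$ well-ordering $W$ of $\N$.
Termination of all probes in $\R_0 \cup \G_\gamma$ is $\Pi^1_1$ in $W$, uniformly in $\R_0$.
Universal computability would then be $\Delta^1_2$, which contradicts part (1).
This proves part (2).

\end{document}
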